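\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sup}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}

\title[Hypercontractivity for ultraspherical measures]{Hypercontractivity on the unit circle for ultraspherical measures: all exponents and the nonlinear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all $m\ge -1$, $p\le q$ and $r$ for which $\|1+rbz\|_q\le\|1+bz\|_p$ holds for every real $b$, where the unit circle carries the ultraspherical measure $c_m|\sin\theta|^m\D\theta$. This answers a question of Ivanisvili, Lindenberger, M\"uller and Schmuckenschl\"ager, and extends their sharp convexity estimate in $\RR^n$ to all exponents $2-n<p\le q$. We then remove the assumption of linearity. In doing so we prove Beckner's hypercontractive estimate for the ultraspherical Poisson semigroup for every real $m\ge0$.
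\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the rotation invariant probability measure on the unit sphere $\Sup^{n-1}$ of $\RR^n$, $n\ge2$. Ivanisvili, Lindenberger, M\"uller and Schmuckenschl\"ager \cite[Theorem 2.1]{ILMS} proved that for $0<p\le2$
\begin{equation}\label{ilms}
\left(\int_{\Sup^{n-1}}|x+a\xi|^p\D\sigma(\xi)\right)^{\frac1p}\ge\left(|x|^2+\frac{n+p-2}{n}\,a^2\right)^{\frac12}\qquad\text{for }x\in\RR^n,\ a\in\RR,
\end{equation}
and that the constant is optimal. In the plane this is the complex convexity estimate due to A.~Bonami \cite{Bon} for $p=1$, and to F.~Weissler \cite{Wei} and S.~Janson \cite{Jan} in general; see also \cite{Ale}.

The dimension can be made a continuous parameter. For $m>-1$ consider the probability measures
$$
\D\nu_m(z)=c_m|\sin\theta|^m\D\theta,\qquad z=e^{i\theta}\in\Sup^1,
$$
and put $\nu_{-1}=\frac12(\delta_1+\delta_{-1})$. The sphere $\Sup^{n-1}$ corresponds to $m=n-2$. The problem left open in \cite{ILMS} is to describe all $(m,p,q,r)$ with $0<p\le q$ for which
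\begin{equation}\label{uhyp}
\|1+rbz\|_{L^q(\nu_m)}\le\|1+bz\|_{L^p(\nu_m)}\qquad\text{for all }b\in\RR.
\end{equation}
When $p+m>0$, small values of $b$ force $r^2\le(p+m)/(q+m)$. This condition was known to be sufficient in four cases: for $m=-1$ \cite{Bon}; for $m=0$ \cite{Wei}; for integers $m\ge0$ and $0<p\le q=2$, which is \eqref{ilms}; and for all $m$ when $p\ge6$. The last case was obtained in \cite{ILMS} from the log-Sobolev inequality of Mueller and Weissler \cite{MW}.

In Section~\ref{sec:main} we solve the problem completely. For all $m\ge-1$ and all real $p\le q$, inequality \eqref{uhyp} holds if and only if
\begin{equation}\label{cond}
|r|\le1\qquad\text{and}\qquad r^2(q+m)\le p+m.
\end{equation}
Zero and negative exponents are allowed. Below the critical exponent $-m$ we obtain a sharp reverse inequality, which for $m=-1$ is due to C.~Borell \cite{Bor}. The proof is a comparison of two Riccati equations.

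In Section~\ref{sec:nonlin} we pass to nonlinear functions. Let $\Delta_m=\partial_x^2+\partial_y^2+\frac my\partial_y$. We show that if $f^\alpha/\alpha$ is $\Delta_m$-subharmonic in the disc, then
$$
\|f(rz)\|_{L^q(\nu_m)}\le\|f\|_{L^p(\nu_m)}\qquad\text{for }\alpha<p\le q,\quad 0\le r\le\sqrt{\frac{p-\alpha}{q-\alpha}}.
$$
The function $|1+bz|$ belongs to this class with $\alpha=-m$. For $m<0$ we assume that $f$ is monotone on the upper half circle, and we show that this cannot be omitted when $m$ is close to $-1$.

The case $\alpha=1$ is hypercontractivity of the ultraspherical Poisson semigroup. On spheres, and hence for integer $m$, this was conjectured by E.~Stein and proved by Weissler \cite{Wei} on $\Sup^1$, by Janson \cite{Jan} on $\Sup^2$, and by W.~Beckner \cite{Bec} in all dimensions. Beckner's proof rests on the sharp Hardy--Littlewood--Sobolev inequality. We have not found the case of non-integer $m$ in the literature, and our proof is different. (The papers \cite{FI,HZ} concern another Poisson semigroup, generated by the square root of the Laplace--Beltrami or Jacobi operator.) Passing from a semigroup to subharmonic functions by majorization is a known device, see \cite{GKL,BBHOP}. What makes it apply to \eqref{uhyp} for $m>0$ is that $\alpha$ may be negative. At the end we combine it with Beckner's theorem to extend \eqref{ilms} to arbitrary linear images of the sphere.

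\section{Main Theorem}\label{sec:main}

We write $\|f\|_p=(\int|f|^p\D\nu_m)^{1/p}$ for real $p\ne0$, and $\|f\|_0=\exp\int\log|f|\D\nu_m$. For $p\le0$ the value $0$ may occur. The quantity $\|f\|_p$ is nondecreasing in $p$. Let $\mu_m$ be the image of $\nu_m$ under $t=\operatorname{Re}z$; for $m>-1$ it has density $2c_m(1-t^2)^{(m-1)/2}$ on $[-1,1]$. Integration by parts gives
\begin{equation}\label{ibp}
\int(1-t^2)h'(t)\D\mu_m=(m+1)\int t\,h(t)\D\mu_m\qquad\text{for }h\in C^1[-1,1],
\end{equation}
which is trivially true for $m=-1$ as well. In particular $\int t^2\D\mu_m=1/(m+2)$.

\begin{theorem}\label{main}
Let $m\ge-1$, and let $p\le q$ and $r$ be real numbers.
\begin{enumerate}
\item[(i)] Inequality \eqref{uhyp} holds if and only if \eqref{cond} holds. In particular, for $p>-m$ it holds if and only if $|r|\le\sqrt{\frac{p+m}{q+m}}$.
\item[(ii)] If $q<-m$, then $\|1+bz\|_q\le\|1+rbz\|_p$ for all $b\in(-1,1)$ if and only if $|r|\le\sqrt{\frac{q+m}{p+m}}$.
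\end{enumerate}
\end{theorem}

For a unit vector $x\in\RR^n$ the law of $x\cdot\xi$ under $\sigma$ is $\mu_{n-2}$. By homogeneity we get the following.

\begin{corollary}\label{cor:sphere}
Let $n\ge2$ and $2-n<p\le q$. Then
$$
\|x+ra\xi\|_{L^q(\sigma)}\le\|x+a\xi\|_{L^p(\sigma)}\qquad\text{for all }x\in\RR^n,\ a\in\RR
$$
if and only if $r^2\le\frac{p+n-2}{q+n-2}$. In particular \eqref{ilms} holds for $2-n<p\le2$, and the opposite inequality holds for $p\ge2$.
\end{corollary}

We settle necessity first. Put $M_p(b)=\|1+bz\|_p$. This function is even, it is smooth and positive on $(-1,1)$, and
\begin{equation}\label{inv}
M_p(b)=b\,M_p(1/b)\qquad\text{for }b>0.
\end{equation}
From $\log|1+bz|=bt+b^2(\frac12-t^2)+O(b^3)$ we obtain
\begin{equation}\label{taylor}
\log M_p(b)=\frac{p+m}{2(m+2)}\,b^2+O(b^4).
\end{equation}
Letting $b\to0$ gives the second condition in \eqref{cond} and the condition in (ii). By \eqref{inv}, $M_p(b)/b\to1$ as $b\to\infty$, so \eqref{uhyp} also forces $|r|\le1$.

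Sufficiency rests on two lemmas about the logarithmic derivative
$$
w_p(b)=b\,\frac{\D}{\D b}\log M_p(b),\qquad 0<b<1.
$$

\begin{lemma}\label{riccati}
For $m\ge-1$ and $p\in\RR$ we have $w_p<\frac12$, $w_p(b)=O(b^2)$ as $b\to0$, and
\begin{equation}\label{ode}
bw_p'+mw_p+pw_p^2=\frac{(p+m)b^2}{1-b^2}\,(1-2w_p).
\end{equation}
Moreover $w_{-m}=0$.
\end{lemma}

\begin{proof}
Put $g=|1+bz|^2=1+2bt+b^2$ and
$$
F_p(b)=\int g^{p/2}\D\mu_m,\qquad U(b)=\int g^{p/2-1}(bt+b^2)\D\mu_m.
$$
Then $bF_p'=pU$ and $w_p=U/F_p$, also for $p=0$. Since $\int t\D\mu_m=0$, we have $U=O(b^2)$. The identity $2(bt+b^2)=g-(1-b^2)$ yields
\begin{equation}\label{half}
1-2w_p=(1-b^2)F_{p-2}/F_p>0.
\end{equation}
We differentiate $U$, use $(t+b)^2=g-(1-t^2)$, and apply \eqref{ibp} to $h=g^{p/2-1}$:
\begin{align*}
bU'&=(p-2)b^2\int g^{p/2-2}(t+b)^2\D\mu_m+\int g^{p/2-1}(bt+2b^2)\D\mu_m\\
&=(p-2)b^2F_{p-2}-(m+1)\int bt\,g^{p/2-1}\D\mu_m+\int g^{p/2-1}(bt+2b^2)\D\mu_m\\
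&=(p+m)b^2F_{p-2}-mU.
\end{align*}
As $bw_p'=bU'/F_p-pw_p^2$, this and \eqref{half} give \eqref{ode}. If $p=-m$, then $b^mU$ is constant. It is also $O(b^{m+2})$, so it vanishes.
\end{proof}

\begin{lemma}\label{compare}
Let $p<q$ and $(p+m)(q+m)>0$, and put $r=\sqrt{\frac{p+m}{q+m}}$. Then
$$
M_q(rb)<M_p(b)\qquad\text{for }0<b<\min\{1,1/r\}.
$$
\end{lemma}

\begin{proof}
Put $u(b)=w_p(b)$, $v(b)=w_q(rb)$ and $\delta=u-v$. Since $(q+m)r^2=p+m$, equation \eqref{ode} for $w_q$ becomes
$$
bv'+mv+qv^2=\frac{(p+m)b^2}{1-r^2b^2}\,(1-2v).
$$
Subtract this from the equation for $u$. Using $(p+m)(1-r^2)=(q-p)r^2$ we find
\begin{equation}\label{diff}
b\delta'+(m+\eta)\delta=(q-p)\left(v^2+\frac{r^2b^4(1-2v)}{(1-b^2)(1-r^2b^2)}\right),
\end{equation}
where
$$
\eta=p(u+v)+\frac{2(p+m)b^2}{1-b^2}=O(b^2).
$$
The right-hand side of \eqref{diff} is positive because $v<\frac12$. Hence
$$
b\mapsto b^m\exp\left(\int_0^b\eta(s)\frac{\D s}{s}\right)\delta(b)
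$$
is strictly increasing. It is $O(b^{m+2})$, so it tends to $0$ as $b\to0$, and therefore $\delta>0$. Finally, $\log M_p(b)-\log M_q(rb)=\int_0^b\delta(s)\D s/s$.
\end{proof}

We now complete the proof of Theorem~\ref{main}. By evenness we may take $r,b\ge0$. Note that $M_p$ is continuous on $\RR$ when $p\ge-m$. This is clear for $p>0$, and for $-m\le p\le0$ it follows by dominated convergence from $|1+be^{i\theta}|\ge|\sin\theta|$.

\subsection{Case $p>-m$ and $b\le1$}
Let $0<r^2\le(p+m)/(q+m)$, and define $\tilde p\in(-m,p]$ by $r^2=(\tilde p+m)/(q+m)$. For $b<1$ we have
$$
M_q(rb)\le M_{\tilde p}(b)\le M_p(b).
$$
The first inequality is Lemma~\ref{compare} if $\tilde p<q$, and it is trivial if $\tilde p=q$. The values $b=1$ and $r=0$ follow by continuity.

\subsection{Case $p>-m$ and $b>1$}
On the unit circle
$$
|b+rz|^2-|1+rbz|^2=(b^2-1)(1-r^2)\ge0.
$$
With the previous case and \eqref{inv} this gives
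$$
M_q(rb)\le b\,M_q(r/b)\le b\,M_p(1/b)=M_p(b).
$$

\subsection{Case $p\le-m$}
If $p<-m$, then \eqref{cond} forces $p=q$ and $r=1$, and \eqref{uhyp} is trivial. If $p=-m$, then \eqref{cond} means that either $r=0$, or $q=p$ and $r\le1$. Lemma~\ref{riccati} and \eqref{inv} give $M_{-m}(b)=\max\{1,b\}$, so \eqref{uhyp} holds in both situations. This proves (i).

For (ii), let $0<r^2\le(q+m)/(p+m)$ and define $\tilde p\le p$ by $r^2=(q+m)/(\tilde p+m)$. We may assume $\tilde p<q$. Lemma~\ref{compare}, applied to $\tilde p$ and $q$ at the point $rb$, gives $M_q(b)\le M_{\tilde p}(rb)\le M_p(rb)$ for $b<1$. Again $r=0$ follows by continuity. \qed

\section{Hypercontractivity for nonlinear functions}\label{sec:nonlin}

From now on $m>-1$. For $m\ne0$ and $|r|<1$, inequality \eqref{uhyp} does not extend to all analytic polynomials. Indeed $\int z^2\D\nu_m=-m/(m+2)$, so it fails for $1+\varepsilon z^2$ with a small $\varepsilon$ of suitable sign. The appropriate class is described by the operator
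$$
\Delta_m=\partial_x^2+\partial_y^2+\frac my\,\partial_y,\qquad z=x+iy.
$$
It acts on $C^2$ functions that are even in $y$, with $y^{-1}\partial_y$ read as $\partial_y^2$ on the real axis.

Let $\DD$ be the open unit disc and $\alpha\in\RR$. We denote by $\mathcal S_m(\alpha)$ the class of continuous functions $f\colon\overline\DD\to[0,\infty)$ with $f(\bar z)=f(z)$ which are $C^2$ on $\{z\in\DD: f(z)>0\}$ and satisfy there
\begin{equation}\label{class}
\Delta_m\log f+\alpha|\nabla\log f|^2\ge0.
\end{equation}
Put $\chi_\alpha(s)=\int_0^se^{\alpha\xi}\D\xi$. Then \eqref{class} says that $\Delta_m\chi_\alpha(\log f)\ge0$. For $\alpha\ne0$ this means $\Delta_m(f^\alpha/\alpha)\ge0$.

\begin{theorem}\label{nonlin}
Let $m>-1$, $\alpha<p\le q$ and $f\in\mathcal S_m(\alpha)$. If $m<0$, assume also that $\theta\mapsto f(e^{i\theta})$ is monotone on $[0,\pi]$. Then
\begin{equation}\label{nl}
\|f(rz)\|_q\le\|f\|_p\qquad\text{for }0\le r\le\sqrt{\frac{p-\alpha}{q-\alpha}},
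\end{equation}
and the bound on $r$ is optimal.
\end{theorem}

For optimality take $\log f=\chi_\alpha^{-1}(\varepsilon x)$ with $\varepsilon$ small. Then
$$
\log\|f(rz)\|_q=\frac{(q-\alpha)r^2\varepsilon^2}{2(m+2)}+O(\varepsilon^3),
$$
and we compare with the same expansion for $\log\|f\|_p$.

For real $x_0$ the function $\phi=\log|z-x_0|$ satisfies $\Delta_m\phi=m|\nabla\phi|^2$. So $|1+bz|\in\mathcal S_m(-m)$, and Theorem~\ref{nonlin} contains Theorem~\ref{main}(i) for $m>-1$ and $p>-m$. It also covers polynomials of higher degree.

\begin{corollary}
Let $m\ge0$, $k\ge1$ and $-m/k<p\le q$. The inequality $\|\Pi(rz)\|_q\le\|\Pi\|_p$ holds for all polynomials $\Pi$ of degree $k$ with only real zeros if and only if $r^2\le\frac{kp+m}{kq+m}$.
\end{corollary}

Indeed, if $x_1,\dots,x_k$ are the zeros of $\Pi$ and $\phi_j=\log|z-x_j|$, then
$$
\Delta_m\log|\Pi|=m\sum_j|\nabla\phi_j|^2\ge\frac mk\,\bigl|\nabla\log|\Pi|\bigr|^2,
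$$
so $|\Pi|\in\mathcal S_m(-m/k)$. Necessity follows from \eqref{taylor} with $\Pi=(1+bz)^k$.

The proof of Theorem~\ref{nonlin} occupies the next four subsections.

\subsection{The Poisson semigroup}
Functions on the circle that are even in $y$ are identified with functions of $t\in[-1,1]$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mu_m)$. Let $e_k$ be the orthonormal polynomials of $\mu_m$ with positive leading coefficients, and $\hat h_k=\langle h,e_k\rangle$. We use the following classical facts \cite[Chapters IV and VII]{Sze}. With the symmetric operator $\LL h=(1-t^2)h''-(m+1)th'$,
\begin{equation}\label{rec}
\LL e_k=-k(k+m)e_k,\qquad te_k=\beta_ke_{k+1}+\beta_{k-1}e_{k-1},
\end{equation}
where $\beta_{-1}=0$ and $0<\beta_k\le1$ for $k\ge0$. The derivative $e_k'$ is a multiple of the $(k-1)$st orthonormal polynomial of $\mu_{m+2}$. The sup norms of $e_k$ and of each of its derivatives grow at most polynomially in $k$. Thus for $0\le r<1$ the operator
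$$
P_rh=P_r^{(m)}h=\sum_{k\ge0}r^k\hat h_ke_k
$$
has a smooth symmetric kernel $K_r$ with respect to $\mu_m$. We put $P_1h=h$. For polynomials, and by approximation for $h\in C^1$,
\begin{equation}\label{comm}
(P_rh)'=rP_r^{(m+2)}h'.
\end{equation}

In polar coordinates $z=\rho e^{i\theta}$, $t=\cos\theta$, we have $\rho^2\Delta_m=\rho^2\partial_\rho^2+(m+1)\rho\partial_\rho+\LL$. Hence for a polynomial $h$ the function $u(\rho e^{i\theta})=P_\rho h(\cos\theta)$ is a polynomial in $x$ and $y^2$ with $\Delta_mu=0$. We call it the harmonic extension of $h$.

The weak maximum principle holds for $\Delta_m$ on bounded open sets that are symmetric about the real axis. Indeed, at an interior maximum of an even function $v$, the value of $\Delta_mv$ is $v_{xx}+v_{yy}$ or $v_{xx}+(1+m)v_{yy}$, hence nonpositive. One applies this to $v+\varepsilon x^2$. It follows that $K_r\ge0$. By \eqref{comm} and density, $P_r$ also preserves nondecreasing functions. For $m>0$ the kernel is strictly positive, by the classical formula (see \cite{MS})
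\begin{equation}\label{watson}
K_r(\cos\theta,\cos\theta')=\int_{-1}^1\frac{(1-r^2)\D\mu_{m-1}(\xi)}{\bigl(1-2r(\cos\theta\cos\theta'+\xi\sin\theta\sin\theta')+r^2\bigr)^{1+m/2}}.
\end{equation}

Applying Theorem~\ref{nonlin} with $\alpha=1$ to harmonic extensions of positive polynomials, and using $|P_rh|\le P_r|h|$ and density, we obtain Beckner's inequality for real $m$.

\begin{corollary}\label{beckner}
Let $m\ge0$ be real, $1<p\le q$ and $0\le r\le\sqrt{\frac{p-1}{q-1}}$. Then $\|P_rh\|_q\le\|h\|_p$ for all $h\in L^p(\mu_m)$.
\end{corollary}

This fails for $m$ near $-1$. Fix $1<p<q$ and $0<r<1$, and let $h=1-t^2$. Then $P_rh=r^2h+(1-r^2)\hat h_0\ge r^2h$ and $\int h^s\D\mu_m=c_m/c_{m+2s}$. Since $c_m\to0$ as $m\to-1$, the ratio $\|P_rh\|_q/\|h\|_p$ tends to infinity. So the monotonicity assumption in Theorem~\ref{nonlin} cannot be dropped for all $m$. We do not know exactly for which $m\in(-1,0)$ it can.

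\subsection{Monotone functions}
The next lemma is the main step. We show that an extremal function is convex, and that a nonconstant convex extremal would violate an identity of Kazdan--Warner type \cite{KW}.

\begin{lemma}\label{monotone}
Let $m>-1$, $1<p<2$ and $0<\rho<p-1$. Then $\langle h,P_\rho h\rangle\le\|h\|_p^2$ for every nonnegative nondecreasing $h\in L^p(\mu_m)$.
\end{lemma}

\begin{proof}
\emph{Step 1: an extremal function.} The nonnegative nondecreasing functions form a closed convex cone $\mathcal C$ in $L^p(\mu_m)$. The form $\langle h,P_\rho h\rangle$ is weakly continuous on bounded sets, because $K_\rho$ is continuous. So it attains its maximum $\Lambda\ge1$ over the unit ball of $\mathcal C$ at some $h$ with $\|h\|_p=1$.

Put $\gamma=1/(p-1)>1$ and $p'=\gamma p$. Let $\tilde h$ be the multiple of $(P_\rho h)^\gamma$ with $\|\tilde h\|_p=1$; it lies in $\mathcal C$. As $P_\rho$ is positive semidefinite, the Cauchy--Schwarz and H\"older inequalities give
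$$
\|P_\rho h\|_{p'}=\langle\tilde h,P_\rho h\rangle\le\Lambda=\langle h,P_\rho h\rangle\le\|P_\rho h\|_{p'}.
$$
Equality in H\"older's inequality means that
\begin{equation}\label{EL}
P_\rho h=\Lambda g,\qquad h=g^\gamma,
\end{equation}
where $g$ is smooth, nonnegative and nondecreasing. In particular $h\in C^1[-1,1]$. If $h$ is constant, then $\Lambda=1$ and we are done. Suppose it is not.

\emph{Step 2: $h$ is convex.} Put $V=\rho\gamma\Lambda^{-1}g^{\gamma-1}$ and $T\varphi=P_\rho^{(m+2)}(V\varphi)$. By \eqref{comm} and \eqref{EL}, $Tg'=g'$. The kernel of $P^{(m+2)}_\rho$ is strictly positive by \eqref{watson}. Hence $g'>0$ on $[-1,1]$, and so $V>0$ on $(-1,1]$. Since $V$ is nondecreasing, $T$ preserves nonnegative nondecreasing functions.

Let $\psi(t)=\max_{s\le t}g'(s)$ be the least nondecreasing majorant of $g'$. The function $T\psi$ is nondecreasing and $T\psi\ge Tg'=g'$, so $T\psi\ge\psi$. By symmetry of $P_\rho^{(m+2)}$,
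$$
\int(T\psi)Vg'\D\mu_{m+2}=\int\psi V\,(Tg')\D\mu_{m+2}=\int\psi Vg'\D\mu_{m+2}.
$$
Therefore $T\psi=\psi$. Now the nonnegative function $\psi-g'$ is fixed by $T$ and vanishes at $t=-1$. Strict positivity of the kernel gives $\psi=g'$. Thus $g'$ is nondecreasing, and so is $h'=\gamma g^{\gamma-1}g'\ge0$.

\emph{Step 3: a positive series.} Define
$$
a_k=\beta_k\hat h_k\hat h_{k+1},\qquad A(\tau)=\sum_{k\ge0}a_k\tau^k,\qquad0\le\tau<1.
$$
The $a_k$ are bounded, and $a_0>0$ because $h$ is nonnegative, nondecreasing and nonconstant. For smooth $F$ we have $(1-t^2)(F')^2=\frac12\LL(F^2)-F\LL F$. Together with $\LL t=-(m+1)t$ and \eqref{rec}, this gives
\begin{align*}
\int t(1-t^2)(F')^2\D\mu_m&=-\frac{m+1}{2}\langle tF,F\rangle-\langle tF,\LL F\rangle\\
&=2\sum_{k\ge0}k(k+m+1)\beta_k\hat F_k\hat F_{k+1}.
\end{align*}
Take $F=P_{\sqrt\tau}h$ with $0<\tau<1$. By Step 2 and \eqref{comm}, $F'$ is nonnegative and nondecreasing. As $\mu_m$ is symmetric, the integral on the left is nonnegative. Consequently
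$$
\bigl(\tau^{m+2}A'(\tau)\bigr)'=\sum_{k\ge0}k(k+m+1)a_k\tau^{k+m}\ge0.
$$
Since $\tau^{m+2}A'(\tau)\to0$ as $\tau\to0$, we conclude that
\begin{equation}\label{Apos}
A'(\rho)\ge0,\qquad A(\rho)\ge a_0>0.
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{EL} we have $hP_\rho h=\Lambda h^p$ and $h'P_\rho h=\frac\Lambda p(h^p)'$. Thus \eqref{ibp}, applied to $h^p$, yields
\begin{equation}\label{KW}
\langle(1-t^2)h',P_\rho h\rangle=\frac{m+1}{p}\,\langle th,P_\rho h\rangle.
\end{equation}
From \eqref{rec}, $\langle th,P_\rho h\rangle=(1+\rho)A(\rho)$. Next, the identity
$$
2(1-t^2)h'=\LL(th)-t\LL h+(m+1)th
$$
and \eqref{rec} show that
$$
\langle(1-t^2)h',e_k\rangle=(k+m+1)\beta_k\hat h_{k+1}-(k-1)\beta_{k-1}\hat h_{k-1}.
$$
This holds first for polynomials, and then for $h\in C^1$ by approximation. So the left-hand side of \eqref{KW} equals $\sum_k(k+m+1-k\rho)a_k\rho^k$, and \eqref{KW} becomes
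$$
\rho(1-\rho)A'(\rho)+(m+1)\left(1-\frac{1+\rho}{p}\right)A(\rho)=0.
$$
Since $1+\rho<p$, this contradicts \eqref{Apos}.
\end{proof}

\subsection{Symmetrization}
For $m\ge0$ the monotone functions are the worst case. We prove this by adapting A.~Baernstein's star function method \cite{Bae}. For a measurable $E\subset[-1,1]$ let $E^*$ be the interval $[s,1]$ with $\mu_m(E^*)=\mu_m(E)$. Let $h^*$ denote the nondecreasing rearrangement of $h$ with respect to $\mu_m$.

\begin{lemma}\label{symm}
Let $m\ge0$ and $0\le r<1$. Then $\langle h,P_rh\rangle\le\langle h^*,P_rh^*\rangle$ for every continuous $h\ge0$.
\end{lemma}

\begin{proof}
The function $h^*$ is continuous. Let $f\le h$ be a polynomial, let $g\ge h^*$ be a nondecreasing polynomial, and put
$$
D(\rho,E)=\int_EP_\rho f\D\mu_m-\int_{E^*}P_\rho g\D\mu_m.
$$
We claim that $D\le0$. Granting this, let $f\to h$ and $g\to h^*$ uniformly. We get $\int_EP_rh\D\mu_m\le\int_{E^*}P_rh^*\D\mu_m$. Taking $E=\{h>s\}$ and integrating over $s>0$ proves the lemma.

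The function $D^\star(\rho,v)=\sup\{D(\rho,E):\mu_m(E)=v\}$ is continuous on $[0,1]^2$. It is nonpositive on the boundary of this square: for $\rho=1$ by the choice of $f$ and $g$, and on the other three sides because $\hat f_0\le\hat g_0$. Suppose it is positive somewhere. Then for small $\varepsilon>0$ the function $D^\star+\varepsilon\rho$ has its maximum at an interior point $(\rho_0,v_0)$.

Put $F=P_{\rho_0}f$ and $G=P_{\rho_0}g$. The supremum defining $D^\star(\rho_0,v_0)$ is attained on a superlevel set of the polynomial $F$, or on any set of measure $v_0$ if $F$ is constant. So it is attained on a finite union $E$ of disjoint nondegenerate closed intervals.

First we vary $\rho$. At $(\rho_0,E)$ we have $\partial_\rho D=-\varepsilon$ and $\partial_\rho^2D\le0$. Since $(\rho^2\partial_\rho^2+(m+1)\rho\partial_\rho)P_\rho=-\LL P_\rho$, it follows that
\begin{equation}\label{radial}
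\int_E\LL F\D\mu_m>\int_{E^*}\LL G\D\mu_m.
\end{equation}

Next we vary $E$. We use the variable $\theta=\arccos t\in[0,\pi]$ and write a dot for $\partial_\theta$. Then $\D\mu_m=\omega\D\theta$ with $\omega=2c_m\sin^m\theta$, and $\omega\LL F=\partial_\theta(\omega\dot F)$. Also $E^*=[0,\theta_*]$ for some $\theta_*\in(0,\pi)$. Let $\theta_1,\dots,\theta_j$ be the endpoints of $E$ that lie in $(0,\pi)$. Put $n_i=1$ at right endpoints and $n_i=-1$ at left endpoints.

Let $\Gamma(v)$ be the integral of $G$ over the interval $[0,\theta]$ of measure $v$. As $G$ is nondecreasing in $t$, we have $\Gamma''(v_0)=\dot G(\theta_*)/\omega(\theta_*)\le0$. The set $E$ maximizes $\int_EF\D\mu_m-\Gamma(\mu_m(E))$. Moving one endpoint gives $F(\theta_i)=\Gamma'(v_0)$ for each $i$. Now replace all $\theta_i$ by $\theta_i+n_is$. The second derivative at $s=0$ is nonpositive, which gives
\begin{equation}\label{angular}
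\int_E\LL F\D\mu_m=\sum_in_i\omega(\theta_i)\dot F(\theta_i)\le\Bigl(\sum_i\omega(\theta_i)\Bigr)^2\Gamma''(v_0).
\end{equation}

It remains to use the isoperimetric inequality
\begin{equation}\label{iso}
\sum_i\omega(\theta_i)\ge\omega(\theta_*).
\end{equation}
To verify it, put $v(\theta)=\int_0^\theta\omega$ and define $I$ on $(0,1)$ by $I(v(\theta))=\omega(\theta)$. Then $I'(v(\theta))=m\cot\theta$. Since $m\ge0$, the function $I$ is concave; it is also positive and symmetric about $\frac12$. Extend $I$ with period one, setting $I=0$ on $\mathbb Z$. The extension is a concave nondecreasing function of $\operatorname{dist}(v,\mathbb Z)$, so it is even and subadditive. As $v_0\equiv\sum_in_iv(\theta_i)$ modulo one, \eqref{iso} follows.

By \eqref{angular}, \eqref{iso} and $\Gamma''(v_0)\le0$,
$$
\int_E\LL F\D\mu_m\le\omega(\theta_*)\dot G(\theta_*)=\int_{E^*}\LL G\D\mu_m.
$$
This contradicts \eqref{radial}.
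\end{proof}

Combine the two lemmas, let $p$ decrease to $1+\tau$, and use the reflection $t\mapsto-t$ for nonincreasing functions. We obtain
\begin{equation}\label{HC}
\langle H,P_\tau H\rangle\le\|H\|_{1+\tau}^2,\qquad0<\tau<1,
\end{equation}
for every continuous $H\ge0$, provided that $m\ge0$ or $H$ is monotone.

\subsection{Proof of Theorem~\ref{nonlin}}\label{sec:proof}
We follow L.~Gross's differentiation argument \cite{Gro}. The Stroock--Varopoulos inequality is used for all real exponents, as in \cite{MOS}.

\emph{Step 1: majorization.} Let $\varepsilon>0$. On the circle, approximate $\chi_\alpha(\log(f+\varepsilon))$ uniformly by a polynomial $h(t)$. If $f$ is monotone we take $h$ monotone, using Bernstein polynomials. Let $u$ be the harmonic extension of $h$. If the approximation is close enough, then $\phi=\chi_\alpha^{-1}(u)$ is well defined on $\overline\DD$ by the maximum principle, and $f<e^\phi<f+2\varepsilon$ on the circle.

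On the open set $\{f>e^\phi\}$ the function $v=\chi_\alpha(\log f)-u$ is positive and satisfies $\Delta_mv\ge0$. It vanishes on the boundary of this set, so the set is empty. Thus $f\le e^\phi$ in $\overline\DD$. Since $\|f+2\varepsilon\|_p\to\|f\|_p$ as $\varepsilon\to0$, it suffices to prove \eqref{nl} for $e^\phi$.

\emph{Step 2: an entropy inequality.} Fix $0<\rho\le1$ and $s>\alpha$. Let $\varphi(z)=\phi(\rho z)$ on the circle, so that $\chi_\alpha(\varphi)=P_\rho h$. Put $H=e^{s\varphi/2}$; it is monotone if $h$ is. Define
\begin{align*}
\mathcal E_\tau(F,G)&=\langle F,G-P_\tau G\rangle\\
&=\frac12\iint(F(t)-F(t'))(G(t)-G(t'))K_\tau(t,t')\D\mu_m(t)\D\mu_m(t').
\end{align*}
For real $a,b$ the Cauchy--Schwarz inequality gives
$$
(e^{sa/2}-e^{sb/2})^2=\frac{s^2}4\left(\int_b^ae^{s\xi/2}\D\xi\right)^2\le\frac{s^2}4\cdot\frac{e^{(s-\alpha)a}-e^{(s-\alpha)b}}{s-\alpha}\,\bigl(\chi_\alpha(a)-\chi_\alpha(b)\bigr).
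$$
Together with \eqref{HC} and $K_\tau\ge0$ this yields
$$
\|H\|_2^2-\|H\|_{1+\tau}^2\le\mathcal E_\tau(H,H)\le\frac{s^2}{4(s-\alpha)}\bigl\langle e^{(s-\alpha)\varphi},P_\rho h-P_{\tau\rho}h\bigr\rangle.
$$
Divide by $1-\tau$ and let $\tau\to1$. The left-hand side tends to $\frac12\Ent(H^2)$, where
$$
\Ent(F)=\int F\log F\D\nu_m-\int F\D\nu_m\,\log\int F\D\nu_m.
$$
On the right, $(P_\rho h-P_{\tau\rho}h)/(1-\tau)$ tends uniformly to $e^{\alpha\varphi}\rho\,\partial_\rho\varphi$. Hence
\begin{equation}\label{ent}
\Ent(e^{s\varphi})\le\frac{s^2}{2(s-\alpha)}\int e^{s\varphi}\rho\,\partial_\rho\varphi\D\nu_m.
\end{equation}

\emph{Step 3: integration.} For $p\le s\le q$ put
$$
\rho(s)=\sqrt{\frac{p-\alpha}{s-\alpha}},\qquad N(s)=\log\bigl\|e^{\phi(\rho(s)z)}\bigr\|_s.
$$
The function $N$ is continuous. For $s\ne0$, inequality \eqref{ent} gives
$$
N'(s)\int e^{s\varphi}\D\nu_m=\frac{\Ent(e^{s\varphi})}{s^2}-\frac1{2(s-\alpha)}\int e^{s\varphi}\rho\,\partial_\rho\varphi\D\nu_m\le0.
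$$
So $N(q)\le N(p)$, which is \eqref{nl} for the largest admissible $r$. For smaller $r>0$, apply this with $\alpha+r^2(q-\alpha)\le p$ in place of $p$. The case $r=0$ follows by continuity. \qed

\subsection{Linear images of the sphere}
Let $P_r$ now be the Poisson integral on $\Sup^{n-1}$, $n\ge2$, which multiplies spherical harmonics of degree $k$ by $r^k$. Beckner's theorem \cite{Bec} states that $\|P_rH\|_q\le\|H\|_p$ for $1<p\le q$ and $0\le r\le\sqrt{(p-1)/(q-1)}$. With $q=2$ it gives \eqref{HC} on the sphere.

Apart from \eqref{HC}, Subsection~\ref{sec:proof} used only three things: the maximum principle, the symmetry and positivity of the Markov kernel $K_\tau$, and the fact that polynomials have polynomial harmonic extensions. All three hold for the Laplacian $\Delta$ in the unit ball of $\RR^n$. Therefore \eqref{nl} holds on $(\Sup^{n-1},\sigma)$ for every continuous $f\ge0$ on the closed ball which, at the interior points where it is positive, is $C^2$ and satisfies $\Delta\log f+\alpha|\nabla\log f|^2\ge0$. This leads to a version of Corollary~\ref{cor:sphere} in which the dimension is replaced by the stable rank.

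\begin{corollary}
Let $n\ge2$, let $B\colon\RR^n\to\RR^d$ be a nonzero linear map, and put $\kappa=\|B\|_{\mathrm{HS}}^2/\|B\|_{\mathrm{op}}^2$. Let $2-\kappa<p\le q$. Then
$$
\|x+rB\xi\|_{L^q(\sigma)}\le\|x+B\xi\|_{L^p(\sigma)}\qquad\text{for all }x\in\RR^d
$$
if and only if $r^2\le\frac{p+\kappa-2}{q+\kappa-2}$.
\end{corollary}

\begin{proof}
By symmetry we may take $r\ge0$. Let $f(\xi)=|x+B\xi|$. Where $f>0$, put $e=(x+B\xi)/f$. Then
$$
\Delta\log f+(2-\kappa)|\nabla\log f|^2=\frac{\|B\|_{\mathrm{HS}}^2-\kappa|B^Te|^2}{f^2}\ge0.
$$
So \eqref{nl} applies with $\alpha=2-\kappa$. Conversely, choose a unit vector $e$ with $|B^Te|=\|B\|_{\mathrm{op}}$. Then
$$
\log\|e+\varepsilon B\xi\|_{L^p(\sigma)}=\frac{p+\kappa-2}{2n}\,\|B\|_{\mathrm{op}}^2\,\varepsilon^2+O(\varepsilon^3).
$$
Taking $x=e/\varepsilon$ and letting $\varepsilon\to0$ shows that the condition is necessary.
\end{proof}

\begin{thebibliography}{BBHOP19}

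\bibitem[Ale07]{Ale}
A.~B. Aleksandrov, \emph{Spectral subspaces of the space $L^p$, $p<1$}, Algebra i Analiz \textbf{19} (2007), no.~3, 1--75.

\bibitem[Bae74]{Bae}
A.~Baernstein II, \emph{Integral means, univalent functions and circular symmetrization}, Acta Math. \textbf{133} (1974), 139--169.

\bibitem[BBHOP19]{BBHOP}
F.~Bayart, O.~F. Brevig, A.~Haimi, J.~Ortega-Cerd\`a, and K.-M. Perfekt, \emph{Contractive inequalities for Bergman spaces and multiplicative Hankel forms}, Trans. Amer. Math. Soc. \textbf{371} (2019), 681--707.

\bibitem[Bec92]{Bec}
W.~Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{89} (1992), no.~11, 4816--4819.

\bibitem[Bon70]{Bon}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), no.~2, 335--402.

\bibitem[Bor82]{Bor}
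C.~Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem[FI21]{FI}
R.~L. Frank and P.~Ivanisvili, \emph{Hypercontractivity of the semigroup of the fractional Laplacian on the $n$-sphere}, J. Funct. Anal. \textbf{281} (2021), 109145.

\bibitem[GKL10]{GKL}
P.~Graczyk, T.~Kemp, and J.-J. Loeb, \emph{Hypercontractivity for log-subharmonic functions}, J. Funct. Anal. \textbf{258} (2010), 1785--1805.

\bibitem[Gro75]{Gro}
L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem[HZ26]{HZ}
M.~Hormozi and J.-X. Zhu, \emph{Hypercontractivity of Poisson semigroups with orthogonal polynomial eigenfunctions}, arXiv:2603.28223 (2026).

\bibitem[ILMS22]{ILMS}
P.~Ivanisvili, A.~Lindenberger, P.~F.~X. M\"uller, and M.~Schmuckenschl\"ager, \emph{Hypercontractivity on the unit circle for ultraspherical measures: linear case}, Rev. Mat. Iberoam. \textbf{38} (2022), no.~4, 1335--1348; arXiv:2004.05567.

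\bibitem[Jan83]{Jan}
S.~Janson, \emph{On hypercontractivity for multipliers on orthogonal polynomials}, Ark. Mat. \textbf{21} (1983), 97--110.

\bibitem[KW74]{KW}
J.~L. Kazdan and F.~W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. (2) \textbf{99} (1974), 14--47.

\bibitem[MOS13]{MOS}
E.~Mossel, K.~Oleszkiewicz, and A.~Sen, \emph{On reverse hypercontractivity}, Geom. Funct. Anal. \textbf{23} (2013), 1062--1097.

\bibitem[MS65]{MS}
B.~Muckenhoupt and E.~M. Stein, \emph{Classical expansions and their relation to conjugate harmonic functions}, Trans. Amer. Math. Soc. \textbf{118} (1965), 17--92.

\bibitem[MW82]{MW}
C.~E. Mueller and F.~B. Weissler, \emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct. Anal. \textbf{48} (1982), 252--283.

\bibitem[Sze75]{Sze}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol.~23, Providence, RI, 1975.

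\bibitem[Wei80]{Wei}
F.~B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\end{thebibliography}

\end{document}
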